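\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Av}{\mathcal A}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Korobov lattices of small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge3$ we find infinitely many $N$ for which some Korobov lattice with $N$ points has normalized discrepancy $O(N^{-1}(\log N)^{d-1}\log\log\log N)$. The best previous bound, due to Bykovskii, has $\log\log N$ in place of the triple logarithm.
\end{abstract}

\maketitle

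\section{Introduction}

We study how evenly a rank-one lattice can fill the unit cube in dimension three and higher.

\subsection{The problem of good lattice points}
For $N\ge1$ and $a\in\Z^d$, the \emph{Korobov lattice} $P(N,a)$ consists of the points $ka/N \bmod 1$ with $1\le k\le N$. Its \emph{discrepancy} is
\[
D(N,a)=\sup_B\bigl|\,\#(P(N,a)\cap B)-N\vol B\,\bigr|,
\]
where $B$ runs over the axis-parallel boxes in $[0,1)^d$. The problem of making $D(N,a)$ small goes back to Korobov and Hlawka. The target is the order $(\log N)^{d-1}$, which Hammersley's point sets attain. Bykovskii \cite{Byk} proved that
\begin{equation}\label{eq:byk}
\min_aD(N,a)\ll_d(\log N)^{d-1}\log\log N .
\end{equation}
For $d=2$ the Fibonacci lattices do better. For $d\ge3$, to our knowledge, it has been open whether \eqref{eq:byk} can be improved along any sequence of $N$.

\subsection{Summary of results}
We show that it can. For every $d\ge3$ there are $X^{1-o(1)}$ integers $N\in[X,2X]$ with
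\[
\min_aD(N,a)\ll_d(\log N)^{d-1}\log\log\log N .
\]
This is Theorem~\ref{thm:main}. We do not remove the last factor, and we cannot prescribe $N$.

The bound follows from two results on a random sublattice of $\Z^d$ that is conditioned to have no very short vector along most of its diagonal orbit. The first, Theorem~\ref{thm:transfer}, says that rare local events stay rare under this conditioning. The second, Theorem~\ref{thm:cancel}, gives cancellation in the Fourier series of the discrepancy, uniformly in the box.

\subsection{Methods}
The discrepancy has a Fourier series supported on the lattice $\Lambda=\{m\in\Z^d\colon m\cdot a\equiv0 \bmod N\}$, with coefficients of size $N/|m_1\cdots m_d|$. Put $n=\log N$. For typical $a$, each dyadic range of sizes between $1$ and $n^{d-1}$ contributes about $n^{d-1}$ in absolute value. This accounts for the factor $\log n$ in \eqref{eq:byk}.

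We remove the sizes well above $n^{d-2}$ by conditioning on an event of probability $N^{-o(1)}$. To control the conditioned measure we let $N$ vary, cut the orbit of $\Lambda$ into alcoves with thin gaps between them, and prove that the alcoves are nearly independent. In dimension two, a gap in the middle of a continued fraction was used in this way in \cite{MMS2}, and averaging over denominators is central to \cite{BK}. Independence comes from a bound for two opposite unipotent groups, for which we use a free family of matrices from \cite{MMS}, and from reflections of the kind used by Conlon and Lee \cite{CL}. Inside an alcove we adapt the local lemma argument of Peres and Schlag \cite{PS}.

Sizes well below $n^{d-2}$ occur too often to be removed. We show that a corner of the box carries too little information to correlate with these terms at many scales. The argument is a finite relative of the entropy methods for higher rank actions \cite{EK}. Only $O(\log\log n)$ ranges are then left.

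\subsection{Notation}
The dimension $d\ge3$ is fixed, and constants in $O(\cdot)$ and $\ll$ may depend on it. We take logarithms to base $2$ and write $e(u)=e^{2\pi iu}$.

Let $G=SL_d(\R)$, and let $\X$ be the space of unimodular lattices in $\R^d$. An integral with no stated measure is taken against the Haar probability measure on $\X$, and Haar measure on $G$ is normalized accordingly. The dual of $z\in\X$ is $z^*$, and the \emph{height} of $z$ is $\hgt(z)=\max_{v\in z\setminus0}\|v\|^{-d}$. The theorems of Siegel and Rogers \cite{Rog} state that, for bounded compactly supported $f\ge0$, the sum $\sum_{v\in z\setminus0}f(v)$ has mean $\int_{\R^d} f$ and variance $O(\int_{\R^d} f^2)$. In particular $\{\hgt\ge Y\}$ has measure $O(1/Y)$.

Let $\Pi=\{s\in\R^d\colon\sum s_i=0\}$ and $a_s=\operatorname{diag}(2^{s_1},\dots,2^{s_d})$. Let $|h|$ be the distance from $h\in G$ to the identity in a left-invariant Riemannian metric. For $R\subset\Pi$ put
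\[
|h|_R=\sup_{s\in R}|a_{-s}ha_s| .
\]
The conjugation here multiplies the $(i,j)$ entry of $h$ by $2^{s_j-s_i}$. The matrix units are $E_{ij}$. If $\det y>0$, then $\hat y=(\det y)^{-1/d}y$.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:random} defines the random lattice and states our two results about it.
\item Section~\ref{sec:disc} reviews earlier work and deduces the discrepancy bound.
\item Section~\ref{sec:indep} states the independence results and derives Theorem~\ref{thm:transfer} from them.
\item Sections~\ref{sec:alcoves} and \ref{sec:haar} prove the independence results.
\item Section~\ref{sec:cancel} proves Theorem~\ref{thm:cancel}.
\item The Appendix proves three elementary lemmas.
\end{itemize}

\section{Bounds for a conditioned random lattice}\label{sec:random}

Let $X$ be large, and put $n=\lfloor\log X\rfloor$ and $\lambda=\lceil\log n\rceil$. Our parameters are
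\[
T=n^{d-2}\lambda^{12},\qquad \delta=2^{-n/\lambda^{10}},\qquad \mu=\frac n{\lambda^8},\qquad w=\frac n{\lambda^6},\qquad b=\frac n{\lambda^4}.
\]
We also fix large constants $A$ and $C_0$, depending only on $d$.

An \emph{index} is a vector $k\in\Z_{\ge0}^d$ whose \emph{level} $\ell=n-\sum k_i$ is non-negative. Its \emph{position} $s(k)$ is its orthogonal projection to $\Pi$. Positions lie in the simplex $\{s\in\Pi\colon\min s_i\ge-n/d\}$. For $v\in\R^d$ put
\[
v^k=(2^{n/d-k_i}v_i)_{i}=2^{\ell/d}a_{-s(k)}v .
\]
For $z\in\X$, $x\in\R^d$ and a test function $\phi$, define
\begin{align*}
V_k(z)&=2^\ell\,\#\{v\in z\setminus0\colon\|v^k\|_\infty\le C_0\},\\
F_k^\phi(z,x)&=2^\ell\operatorname{Re}\sum_{v\in z}\phi(v^k)e(v\cdot x).
\end{align*}

\subsection{The random lattice}
Let $\mathfrak B=I+[0,\delta)^{d\times d}$. Give each sublattice $\Lambda\subset\Z^d$ of index $N$ the weight
\[
W(N)=\delta^{-d^2}X^{-d}\vol\{h\in G\colon(N/X)^{1/d}h\in\mathfrak B\}.
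\]
This vanishes unless $N=X(1+O(\delta))$. Let $\PP$ be the probability measure proportional to these weights, and write $z=N^{-1/d}\Lambda\in\X$.

For $t\in\Pi$, let $\Omega_t$ be the set of pairs $(\LL,y)\in\X\times\mathfrak B$ such that every row of $g=X^{1/d}a_ty$ lies in $\LL^*$. Give $\Omega_t$ the product of Haar measure and counting measure, multiplied by $\delta^{-d^2}X^{-d}$.

Say that $\Lambda$ has \emph{Korobov type} if its projection to the first $d-1$ coordinates is $\Z^{d-1}$. In that case $\Lambda^*/\Z^d=P(N,a)$ for some $a$ with $a_d=1$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(a)] For every $t$, the map $(\LL,y)\mapsto g\LL$ carries the measure on $\Omega_t$ to the weights $W$. The total mass is $1+O(X^{-1/(4d)})$. If $\min t_i\ge-n/d+b/3$, the pairs with $\hgt(\LL)>2^{b/10}$ have mass $O(2^{-b/10})$.
\item[(b)] Each value of $N$ has probability $O(n/(\delta X))$, and $\Lambda$ has Korobov type with probability $\gg1$.
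\item[(c)] For any fixed value of $C_0$, we have
\[
\E\min(V_k,n^{2d})\ll1+\lambda^2\sum_j2^{k_j+\ell-n}.
\]
\end{enumerate}
\end{lem}

\subsection{Conditioning}
The hyperplanes $s_i-s_j\in w\Z$ in $\Pi$ are \emph{walls}, and the components of their complement are \emph{alcoves}. A point $s$ is \emph{$c$-deep} if
\[
\min_is_i\ge-n/d+cb\qquad\text{and}\qquad\operatorname{dist}(s_i-s_j,w\Z)\ge c\mu\quad(i\ne j).
\]
For fixed $c$, all but $O(n^{d-1}/\lambda^2)$ indices of each level have $c$-deep position.

Let $\Sigma$ be the set of $1$-deep points of $\Pi\cap\Z^d$. Let $\theta(z)$ be the point of $[0,1]$ nearest to $\log(\hgt(z)/T)$. For $\Sigma'\subseteq\Sigma$ put
\[
K_{\Sigma'}(z)=\exp\Bigl(-n\sum_{s\in\Sigma'}\theta(a_{-s}z)\Bigr),\qquad K=K_\Sigma .
\]
Since $|\Sigma|\ll n^{d-1}$, we have
\begin{equation}\label{eq:Klip}
|\log K_{\Sigma'}(z)|\ll n^d,\qquad|\log K_{\Sigma'}(hz)-\log K_{\Sigma'}(z)|\ll n^d|h|_{\Sigma'} .
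\end{equation}
Let $\PP_K$ be the probability measure proportional to $K\,d\PP$. For $\psi\colon\X\to[0,1]$ and $R\subset\Pi$, put
\[
\psi^R(z)=\sup\{\psi(hz)\colon|h|_R<n^{-A}\}.
\]

\begin{thm}\label{thm:transfer}
We have $\E K\ge2^{-O(n/\lambda^{12})}$, and $\Lambda$ has Korobov type with $\PP_K$-probability $\gg1$. Moreover, let $\psi\colon\X\to[0,1]$ be measurable.
\begin{enumerate}
\item[(a)] Let $r\ge\lambda$. Let $R$ be either a single point with $\min s_i\ge-n/d+b/2$, or a set of $1$-deep points of one alcove on which some difference $s_i-s_j$, $i\ne j$, varies by at most $r$. Then
\[
\E_K\psi(z)\ll2^{O(r/\lambda^{12})}\Bigl(\int\psi^R+2^{-r}\Bigr)+\delta^{1/3}.
\]
\item[(b)] If $R$ is a single point with $\min s_i<-n/d+b/2$, then
\[
\E_K\psi(z)\ll\E\psi^R(z)+\delta^{1/3}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:moment}
The bound of Lemma~\ref{lem:count}(c) holds with $\E_K$ in place of $\E$. Also, with $\PP_K$-probability at least $1-2^{-n/2}$,
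\begin{equation}\label{eq:low}
\hgt(a_{-s}z)\ll T\qquad\text{for every $2$-deep point $s$.}
\end{equation}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:transfer} with $\psi=\min(n^{-2d}V_k,1)$, $R=\{s(k)\}$ and $r=3d\lambda$. The function $\psi^R$ is bounded by the same expression with $C_0$ doubled. Now use Siegel's theorem in case (a) and Lemma~\ref{lem:count}(c) in case (b).

If $\hgt(a_{-s}z)\ge2T$ for some $s\in\Sigma$, then $K\le e^{-n}$. Every $2$-deep point is within $O(1)$ of $\Sigma$, so \eqref{eq:low} follows from the lower bound for $\E K$.
\end{proof}

\subsection{Cancellation}
Fix a smooth odd function $\eta\colon\R\to\mathbb C$ supported in $1/2\le|u|\le2$, and put $\phi_0(v)=\prod_i\eta(v_i)$.

\begin{thm}\label{thm:cancel}
Let $0\le\ell\le(d-2)(\lambda-30\log\lambda)$, and put $J=\lambda-\ell/(d-2)$. There are a set $\KK$ of indices of level $\ell$ and a random variable $Y\ge0$ with the following properties. The set $\KK$ omits only $O(n^{d-1}/\lambda^2)$ indices of level $\ell$, and its elements have $2$-deep positions. We have $\E_KY\ll n^{d-1}/J$, and with $\PP_K$-probability $1-O(1/n)$,
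\[
\sup_{x\in\R^d}\Bigl|\sum_{k\in\KK}F_k^{\phi_0}(z,x)\Bigr|\le Y .
\]
\end{thm}

\section{Application to the discrepancy of Korobov lattices}\label{sec:disc}

\subsection{Earlier bounds}
Korobov and Hlawka proved that $\min_aD(N,a)\ll(\log N)^d$ for prime $N$, and Niederreiter extended this to all $N$; see \cite[Chapter 5]{Nie}. Bykovskii \cite{Byk} obtained \eqref{eq:byk} by bounding the discrepancy by a sum over the relative minima of $\Lambda$. Illarionov \cite{Ill1,Ill2} showed that \eqref{eq:byk} holds for almost all $a$, and that almost all $a$ have $D(N,a)\gg(\log N)^{d-1}/\log\log N$. An iterated logarithm also appears in Beck's metric theorem for Kronecker sequences \cite{Beck}. Larcher \cite{Lar} surveys the open problems in this area.

For $d=2$ the discrepancy is governed by partial quotients, and the order $\log N$ follows from Zaremba's conjecture. Bourgain and Kontorovich \cite{BK} proved that conjecture for almost all $N$. Moshchevitin, Murphy and Shkredov \cite{MMS2} improved Korobov's bound for the partial quotients with a prime denominator, and the preprints \cite{Shk,Zha} announce the full conjecture. We use none of these results.

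\subsection{New results}

\begin{thm}\label{thm:main}
For every $d\ge3$ there is a constant $C_d$ with the following property. As $X\to\infty$, there are at least $X^{1-o(1)}$ integers $N\in[X,2X]$ for which some $a\in\Z^d$ satisfies
\[
D(N,a)\le C_d(\log N)^{d-1}\log\log\log N .
\]
\end{thm}

\begin{proof}
Let $P=\Lambda^*/\Z^d$ and $\sigma(u)=\{u\}-1/2$. On $\R/\Z$ we have
\[
1_{[\alpha,\beta)}(u)=\beta-\alpha+\sigma(u-\beta)-\sigma(u-\alpha).
\]
Hence the discrepancy of $P$ is at most a constant times the supremum of
\begin{equation}\label{eq:saw}
\Bigl|\sum_{p\in P}\prod_ig_i(p_i-x_i)\Bigr|
\end{equation}
over all $x$ and all $g_i\in\{1,\sigma\}$ that are not all equal to $1$.

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\varrho=(N/2^n)^{1/d}$. For $g\in\{1,\sigma\}$ and $j\ge0$, let $g^{\le j}$ have Fourier coefficients $\hat g(m)\chi(m/(\varrho2^j))$. Put $g^0=g^{\le0}$ and $g^j=g^{\le j}-g^{\le j-1}$. An even Schwartz kernel of integral one reproduces linear functions, so
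\[
|g^j(u)|+|g(u)-g^{\le j}(u)|\ll(1+2^j\|u\|_{\R/\Z})^{-2}.
\]
Expand the factors one at a time, stopping when the sum of the superscripts reaches $n$. This gives
\[
\prod_ig_i(u_i)=\sum_{k}\prod_ig_i^{k_i}(u_i)+O\Bigl(\sum_{k\text{ of level }0}\ \prod_i(1+2^{k_i}\|u_i\|_{\R/\Z})^{-2}\Bigr),
\]
where the first sum is over all indices.

Now sum over $u\in P-x$. The function $(1+|u|)^{-2}$ has an integrable majorant with Fourier transform supported in $[-1,1]$. By Poisson summation, the $k$th error term therefore contributes $O(1+V_k)$. The $k$th main term contributes
\[
N\sum_{m\in\Lambda\setminus0}e(-m\cdot x)\prod_i\widehat{g_i^{k_i}}(m_i),
\]
which is $O(V_k)$. Suppose that all $k_i\ge1$, as is the case when $s(k)$ is $2$-deep and $\ell\le2d\lambda$. Then this term is zero unless every $g_i=\sigma$. In that case it equals $F_k^{\phi_0}(z,-N^{1/d}x)$, with $\eta(u)=(\chi(2u)-\chi(u))/(2\pi iu)$.

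By Corollary~\ref{cor:moment} and Markov's inequality, the following hold with $\PP_K$-probability $1-o(1)$:
\begin{itemize}
\item the bound \eqref{eq:low};
\item $V_k<n^{2d}$ for all $k$ of level at most $2d\lambda$;
\item the conclusion of Theorem~\ref{thm:cancel} for every level that it covers.
\end{itemize}
The second item forces $V_k=0$ at level $2d\lambda$, and hence at all higher levels. The first forces $V_k=0$ when $s(k)$ is $2$-deep and $\ell\ge\log T+O(1)$.

Write $\KK_\ell$ and $Y_\ell$ for the objects in Theorem~\ref{thm:cancel}. Let $\KK'$ consist of the indices of level $0$, together with all indices that lie in no $\KK_\ell$ and were not just discarded. Apart from $O(\log\lambda)$ levels, each of the $O(\lambda)$ relevant levels contributes $O(n^{d-1}/\lambda^2)$ indices to $\KK'$. Thus $|\KK'|\ll n^{d-1}\log\lambda$. On our event, \eqref{eq:saw} is
\[
\ll n^{d-1}+\sum_{k\in\KK'}\min(V_k,n^{2d})+\sum_\ell Y_\ell .
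\]
Since $\sum_k2^{k_j+\ell-n}\ll n$, the $\PP_K$-expectation of this quantity is
\[
\ll n^{d-1}\log\lambda+n\lambda^2+\sum_\ell\frac{n^{d-1}}{\lambda-\ell/(d-2)}\ll n^{d-1}\log\lambda .
\]
So with $\PP_K$-probability $\gg1$, the lattice $\Lambda$ has Korobov type and $P$ has discrepancy $O(n^{d-1}\log\lambda)$.

As $K\le1$, this event has $\PP$-probability at least $2^{-O(n/\lambda^{12})}$. By Lemma~\ref{lem:count}(b) it involves at least $\delta X^{1-o(1)}$ values $N=X(1+O(\delta))$. Applying this in disjoint windows that fill a fixed proportion of $[X,2X]$ proves the theorem.
\end{proof}

\section{Independence results}\label{sec:indep}

Everything in the next three sections rests on one inequality.

\begin{lem}\label{lem:two}
Let $i\ne j$, and put $u_y=I+yE_{ij}$ and $v_y=I+yE_{ji}$. Let $\rho>0$, and let $q\ge1$ be an integer. Suppose that $f_1,f_2\in L^2(\X)$ have norms at most $B_1,B_2$, and that
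\begin{align*}
\|f_1\circ u_y-f_1\|_2&\le\epsilon B_1\quad(|y|\le2q\rho),\\
\|f_2\circ v_y-f_2\|_2&\le\epsilon B_2\quad(|y|\le2q/\rho).
\end{align*}
Then
\[
\Bigl|\int f_1f_2-\int f_1\int f_2\Bigr|\le(3q^{-1/2}+2\epsilon)B_1B_2 .
\]
\end{lem}
\begin{proof}
Conjugating by a diagonal matrix, we may take $\rho=1$. Let $H\cong SL_2(\R)$ be generated by the $u_y$ and $v_y$, and let $\pi$ be the representation of $G$ on the functions of mean zero. Since $d\ge3$, the group $H$ lies in a subgroup $H\ltimes\R^2$ of $G$. By Moore's theorem, $\pi$ has no $\R^2$-invariant vectors. Any unitary representation of $SL_2(\R)\ltimes\R^2$ with this property is tempered on $SL_2(\R)$ \cite[Chapter V, \S3.3]{HT}.

The matrices $g_k=v_{2k}u_{-2k}$, $1\le k\le q$, freely generate a discrete free subgroup of $H$ \cite[\S8]{MMS}. By Kesten's theorem \cite{Kes}, $\sum(g_k+g_k^{-1})$ has norm $2\sqrt{2q-1}$ in the regular representation. Hence $\|q^{-1}\sum\pi(g_k)\|\le3q^{-1/2}$. On the other hand, each $\int (f_1\circ g_k^{-1})f_2$ is within $2\epsilon B_1B_2$ of $\int f_1f_2$.
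\end{proof}

Call $\phi\colon\X\to[-1,1]$ \emph{$R$-regular} if $|\phi(hz)-\phi(z)|\le n^A|h|_R$ for all $h$ and $z$. The first result says that different alcoves of our random lattice behave like independent Haar random lattices.

\begin{thm}\label{thm:alcoves}
Fix $c>0$, and translate the system of walls by any vector. For each alcove $\mathfrak a$ in some collection, let $\phi_{\mathfrak a}$ be $R_{\mathfrak a}$-regular. Here $R_{\mathfrak a}\subset\mathfrak a$ is non-empty, is at distance at least $c\mu$ from the walls, and lies in $\{\min s_i\ge-n/d+b/2\}$. Let $\psi$ be either
\begin{enumerate}
\item[(a)] a function, bounded by $1$, of the projection of $\Lambda$ to the first $d-1$ coordinates; or
\item[(b)] an $\{s\}$-regular function of $z$, where for some $j$ we have $s_j\le s'_j-b/2$ for all $s'\in\bigcup R_{\mathfrak a}$.
\end{enumerate}
Then
\[
\E\Bigl[\psi\prod_{\mathfrak a}\phi_{\mathfrak a}(z)\Bigr]=\E\psi\cdot\prod_{\mathfrak a}\int\phi_{\mathfrak a}+O_c(\delta^{1/2}).
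\]
\end{thm}

The second result describes the conditioning for Haar measure. Put $\zeta(\Sigma')=\int K_{\Sigma'}$.

\begin{thm}\label{thm:haar}
For every $\Sigma'\subseteq\Sigma$ we have $\zeta(\Sigma')\ge2^{-O(|\Sigma'|/T)}$. If $\psi\ge0$ is $R$-regular, and some $s_i-s_j$ with $i\ne j$ varies by at most $r$ on $R$, where $r\ge\lambda$, then
\[
\int K_{\Sigma'}\psi\ll2^{O(r/\lambda^{12})}\zeta(\Sigma')\Bigl(\int\psi+2^{-r}\Bigr).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By \eqref{eq:Klip}, $K_{\Sigma\cap\mathfrak a}$ is $(\Sigma\cap\mathfrak a)$-regular. Theorems~\ref{thm:alcoves} and \ref{thm:haar} give
\[
\E K=\prod_{\mathfrak a}\zeta(\Sigma\cap\mathfrak a)+O(\delta^{1/2})\ge2^{-O(n/\lambda^{12})}.
\]
In particular $\delta^{1/2}/\E K\ll\delta^{1/3}$. The claim about Korobov type follows from Theorem~\ref{thm:alcoves}(a) and Lemma~\ref{lem:count}(b).

The function $\psi'(z)=\sup_h(\psi(hz)-n^A|h|_R)$ is $R$-regular, and $\psi\le\psi'\le\psi^R$. Part (b) is now Theorem~\ref{thm:alcoves}(b) applied to $\psi'$.

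For part (a), suppose first that $R$ is a single point. Translate the walls by a vector of length at most $\mu/10$, so that $R$ is at distance $\gg\mu$ from all of them. A random vector does this with positive probability. The partition of $\Sigma$ into alcoves is unchanged, and $\Sigma$ stays at distance $\gg\mu$ from the walls. In the other case no translation is needed. Now include $\psi'/2$ as a factor in the function attached to the alcove of $R$. Apply Theorem~\ref{thm:alcoves} with the extra factor equal to $1$, and then Theorem~\ref{thm:haar}.
\end{proof}

\section{Proof of Theorem~\ref{thm:alcoves}}\label{sec:alcoves}

\subsection{Reflections}
For an ordering $\sigma$ of $\{1,\dots,d\}$, let $U_\sigma$ be the group of row operations that add to each row multiples of earlier rows. Fix a Lipschitz function $\omega_0$ on $d\times d$ matrices, with values in $[0,1]$, equal to $1$ near $I$, and compactly supported in $\{1/2<\det<2\}$.

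\begin{lem}\label{lem:fold}
For each ordering $\sigma$, let $\phi_\sigma\colon\X\to[-1,1]$ satisfy
\begin{equation}\label{eq:inv}
|\phi_\sigma(uz)-\phi_\sigma(z)|\le\epsilon\|u\|\qquad(u\in U_\sigma).
\end{equation}
Suppose that $\int\phi_\sigma=0$ for some $\sigma$ in which $d$ comes last. Let $f_1,\dots,f_{d-1}$ be measurable functions of $(\LL,y)$ with values in $[-1,1]$, where $f_i$ does not depend on the $i$th row of $y$. Then, for some $\kappa=\kappa(d)>0$,
\begin{equation}\label{eq:fold}
\iint\omega_0(y)\prod_\sigma\phi_\sigma(\hat y\LL)\prod_if_i(\LL,y)\,dy\,d\LL\ll\epsilon^\kappa .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that every $f_i=1$. By invariance of Haar measure, it is enough to bound $\int\prod\phi_\sigma$. Any collection of at least two orderings is split in two by the relative order of some pair $i,j$. The two partial products satisfy the hypotheses of Lemma~\ref{lem:two} with $\rho=1$ and error $O(q\epsilon)$. Taking $q\asymp\epsilon^{-2/3}$ and splitting repeatedly, we get
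\begin{equation}\label{eq:split}
\int\prod\phi_\sigma=\prod\int\phi_\sigma+O(\epsilon^{1/3})=O(\epsilon^{1/3}).
\end{equation}

In general we remove the $f_i$ one at a time. Call $\omega$ an \emph{$r$-weight} if it takes values in $[0,1]$, is $r$-Lipschitz, and is supported in $\{\|y\|\le r,\ 1/2\le\det y\le2\}$. Let $r\ge2$. Suppose that the integral \eqref{eq:fold}, formed with an $r$-weight $\omega$, has absolute value at least $1/r$, and that $\epsilon\le r^{-C}$ with $C$ large. Fix $i<d$. We shall produce another integral of the same kind, with $r^{O(1)}$ and $r^{O(1)}\epsilon$ in place of $r$ and $\epsilon$, in which $f_i=1$. Any $f_j$ that was equal to $1$ will remain so.

Write the integrand as $\omega\Psi\Psi'$, where $\Psi'$ is the product of $f_i$ and of those $\phi_\sigma$ for which $d$ precedes $i$. Put $v_\tau=I+\tau E_{id}$. For $|\tau|\le1$, replacing $y$ by $v_\tau y$ changes $\Psi'$ by $O(\epsilon)$ and changes $\omega$ by $O(r^2|\tau|)$. Make this substitution and average over $\tau\in[0,r^{-C'}]$, with $C'$ large. Cauchy--Schwarz then gives
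\[
\E_{\tau_1,\tau_2}\iint\omega(y)\Psi(\LL,v_{\tau_1}y)\Psi(\LL,v_{\tau_2}y)\,dy\,d\LL\ge r^{-O(1)}.
\]
The inner integral is at most $r^{O(1)}$. So the same lower bound holds for a single pair $\tau_1,\tau_2$ whose difference $\tau=\tau_1-\tau_2$ satisfies $r^{-O(1)}\le|\tau|\le1$.

Put $u=I-\tau^{-1}E_{di}$ and substitute $v_{\tau_2}y=uy'$. The integrand becomes
\[
\omega'(y')\Psi(\LL,uy')\Psi(\LL,v_\tau uy'),
\]
where $\omega'$ is an $r^{O(1)}$-weight. In the coordinates $i,d$ we have
\[
v_\tau u=u^{-1}p,\qquad p=\begin{pmatrix}0&\tau\\-1/\tau&0\end{pmatrix}.
\]
If $i$ precedes $d$ in $\sigma$, then $u\in U_\sigma$. Up to an error $r^{O(1)}\epsilon$, the two copies of $\phi_\sigma$ are therefore $\phi_\sigma(\hat y'\LL)$ and $\phi_\sigma(p\hat y'\LL)$. The function $\phi_\sigma\circ p$ satisfies \eqref{eq:inv}, with $r^{O(1)}\epsilon$, for the ordering obtained from $\sigma$ by exchanging $i$ and $d$. So we again have one function for each ordering, and the function of mean zero has been kept. For $j\ne i$, the product of the two copies of $f_j$ does not depend on the $j$th row of $y'$. This is the required integral.

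After $d-1$ steps, \eqref{eq:split} gives $r^{-O(1)}\le r^{O(1)}\epsilon^{1/3}$. Hence $r\ge\epsilon^{-\kappa}$ in all cases.
\end{proof}

\subsection{Removing one cube at a time}

\begin{proof}[Proof of Theorem~\ref{thm:alcoves}]
The law of $\Lambda$ is invariant under permutations of the coordinates. So we may assume that $j=d$ in case (b), and that the projection omits the first coordinate in case (a).

In the coordinates $s_d-s_i$ ($i<d$), the walls that involve $s_d$ cut $\Pi$ into cubes of side $w$. Call the vertex $t$ at which all these coordinates are least the \emph{apex} of the cube. On every alcove, the numbers $s_i-t_i$ have a fixed order. The alcoves inside the cube correspond to the orderings, from smallest to largest, in which $d$ comes last.

Among the cubes that contain an alcove of our collection, choose one whose apex $t$ has $t_d$ maximal. Note that $\min t_i\ge-n/d+b/3$. Let $\phi$ be the product of the $\phi_{\mathfrak a}$ in this cube, and let $\bar\phi$ be the product of their means. Let $\Psi$ be the product of $\psi$ and the other $\phi_{\mathfrak a}$. There are $\lambda^{O(1)}$ cubes, so by induction it suffices to show that
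\begin{equation}\label{eq:peel}
\E[(\phi-\bar\phi)\Psi]\ll\delta n^{O(1)}.
\end{equation}
We compute on $\Omega_t$, where $z=a_t\hat y\LL$.

We have $\sum_i(s_d-s_i)=ds_d$. So any other cube under consideration lies in a half-space $s_d-s_i<t_d-t_i$. On each of its alcoves, the largest coordinate of $s-t$ therefore has a fixed index $i<d$. The same is true of the point $s$ in case (b), since $s_d<t_d$.

Replacing the $i$th row of $y$ by the $i$th unit vector multiplies $y$ on the left by a matrix $h$ such that $h-I$ is $O(\delta)$ and is supported in row $i$. If $s_i-t_i$ is the largest coordinate of $s-t$, then $a_{t-s}ha_{s-t}=I+O(\delta)$. So the corresponding regular function changes by $O(\delta n^A)$. In case (a), $\psi$ does not depend on the first row at all. Hence
\[
\Psi=\prod_{i<d}f_i(\LL,y)+O(\delta n^{O(1)}),
\]
where $|f_i|\le1$ and $f_i$ does not depend on the $i$th row.

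By Lemma~\ref{lem:count}(a) we may restrict to $\hgt(\LL)\le2^{b/10}$. The Voronoi cell of $\LL^*$ then has diameter $O(2^{b/10})$. Add to each row of $g$ an independent uniform point of this cell. This moves $y$ by $O(2^{-b/5})$, and so changes $\phi$ by $O(n^A2^{w-b/5})$. It also turns counting measure into Lebesgue measure.

Each old row is a function of $\LL$ and the corresponding new row. The condition that the old $y$ lies in $\mathfrak B$ is a product of conditions on single rows. Since $d\ge3$, these conditions can be absorbed into the $f_i$, as can the condition on $\LL$. Up to acceptable errors and a bounded factor, the left side of \eqref{eq:peel} is thus
\[
\delta^{-d^2}\iint\omega_0(y)\bigl(\phi(a_t\hat y\LL)-\bar\phi\bigr)\prod_{i<d}f_i(\LL,y)\,dy\,d\LL .
\]

If $\mathfrak a$ corresponds to the ordering $\sigma$, then $\phi_{\mathfrak a}\circ a_t$ satisfies \eqref{eq:inv} with $\epsilon\ll n^A2^{-c\mu}$. Write $\phi-\bar\phi$ as a telescoping sum of products, each with a factor of mean zero, and attach the function $1$ to the unused orderings. By Lemma~\ref{lem:fold}, the last display is $O(\delta^{-d^2}n^{O(1)}2^{-c\kappa\mu})$. This is $O(\delta)$, since $\log(1/\delta)=\mu/\lambda^2$.
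\end{proof}

\section{Proof of Theorem~\ref{thm:haar}}\label{sec:haar}

Fix $\alpha(s)=s_i-s_j$, and let $u_y$, $v_y$ and $H$ be as in Lemma~\ref{lem:two}. Let $\nu$ be the probability density on $H$ proportional to $\exp(-n^{2d+2}|h|_H)$, where $|\cdot|_H$ is a left-invariant Riemannian distance to the identity. For $c\in\R$, choose $s$ with $\alpha(s)=c$ and put
\[
M_cf(z)=\int_H\nu(h)f(a_sha_{-s}z)\,dh .
\]
This operator is a self-adjoint contraction of $L^2$ that preserves means. If $f>0$, then $\log M_cf$ has Lipschitz constant $O(n^{2d+2}2^{-c})$ along $u_y$ and $O(n^{2d+2}2^c)$ along $v_y$. The next lemma is a form of Margulis' thickening argument; compare \cite{KM}.

\begin{lem}\label{lem:thick}
Let $\Sigma^+\subseteq\Sigma\cap\{\alpha\ge c\}$ and $r\ge0$. Let $f>0$ be bounded, and suppose that $|\log f(v_yz)-\log f(z)|\le2^{c-r}|y|$. Then
\begin{align}
\int K_{\Sigma^+}f&=(1+O(1/n))\int(M_cK_{\Sigma^+})f,\label{eq:th1}\\
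\int(M_cK_{\Sigma^+})f&=\zeta(\Sigma^+)\int f+O\bigl(n^{2d+2}2^{-r/8}\|M_cK_{\Sigma^+}\|_2\|f\|_2\bigr).\label{eq:th2}
\end{align}
\end{lem}
\begin{proof}
After conjugation we may take $c=0$. By the first bound in \eqref{eq:Klip}, the elements with $|h|_H>n^{-d-1}$ contribute a proportion $O(1/n)$ of $M_0K_{\Sigma^+}$. Every other $h$ equals $h'v_y$, where $h'$ is a diagonal matrix times some $u_{y'}$, and $|h'|,|y|\ll n^{-d-1}$. Since $\alpha\ge0$ on $\Sigma^+$, the second bound in \eqref{eq:Klip} gives $K_{\Sigma^+}(hz)=(1+O(1/n))K_{\Sigma^+}(v_yz)$. Moving $v_y$ onto $f$ proves \eqref{eq:th1}.

The bound \eqref{eq:th2} is trivial unless $2^{r/8}\ge n^{2d+2}$. In that case apply Lemma~\ref{lem:two} with $\rho=2^{-r/2}$ and $q=\lceil2^{r/4}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
We prove by induction on $|\Sigma'|$ that, for a suitable constant $C$,
\begin{equation}\label{eq:lll}
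\zeta(\Sigma'\cup\{s\})\ge(1-C/T)\zeta(\Sigma')\qquad(s\in\Sigma).
\end{equation}
This gives the first claim, and the second will appear along the way. The implied constants below do not depend on $C$. By induction, if we delete from a subset of $\Sigma'$ the points on which $\alpha$ lies in an interval of length $r\ge1$, then $\zeta$ grows by a factor of at most
\begin{equation}\label{eq:slab}
(1-C/T)^{-O(rn^{d-2})}=2^{O(Cr/\lambda^{12})}.
\end{equation}

First we claim that
\begin{equation}\label{eq:L2}
\|M_cK_{\Sigma^+}\|_2\le3\zeta(\Sigma^+)\qquad\text{for }\Sigma^+=\Sigma'\cap\{\alpha\ge c\}.
\end{equation}
This is clear when $\Sigma^+$ is empty, and we argue by downward induction on $c$. Let $c'=c+100d\lambda$ and $\Sigma^{++}=\Sigma'\cap\{\alpha\ge c'\}$. By \eqref{eq:slab}, $\zeta(\Sigma^{++})\le2\zeta(\Sigma^+)$. Let $B$ be the left side of \eqref{eq:L2}. Applying Lemma~\ref{lem:thick} at $c'$ with $f=M_c^2K_{\Sigma^+}$ gives
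\[
B^2=\int K_{\Sigma^+}f\le\int K_{\Sigma^{++}}f\le4\zeta(\Sigma^+)^2+O(n^{-1}\zeta(\Sigma^+)B).
\]
This proves \eqref{eq:L2}. The same bound holds for the opposite root $-\alpha$.

Now suppose that $|\alpha-c|\le r$ on $R$. Put $\psi_1=\psi+2^{-r}$ and
\[
\Sigma^\pm=\Sigma'\cap\{\pm(\alpha-c)\ge C'r\},
\]
where $C'$ is large in terms of $A$ and $d$. The function $\log\psi_1$ has Lipschitz constant $2^{-c+O(Ar)}$ along $u_y$ and $2^{c+O(Ar)}$ along $v_y$.

Consider $\int K_{\Sigma^+}\psi_1K_{\Sigma^-}$. By \eqref{eq:th1} for $-\alpha$, we may replace $K_{\Sigma^-}$ by $f^-=M_{c-C'r}K_{\Sigma^-}$. Next apply Lemma~\ref{lem:thick} for $\alpha$ with $f=\psi_1f^-$. Finally, evaluate $\int\psi_1f^-$ by \eqref{eq:th2} for $-\alpha$. By \eqref{eq:L2}, the additive errors are $O(2^{-2r}\zeta(\Sigma^+)\zeta(\Sigma^-))$. Since $\int\psi_1\ge2^{-r}$, we obtain
\[
\int K_{\Sigma^+}\psi_1K_{\Sigma^-}\asymp\zeta(\Sigma^+)\zeta(\Sigma^-)\int\psi_1 .
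\]
The case $\psi=1$ shows that $\zeta(\Sigma^+\cup\Sigma^-)\asymp\zeta(\Sigma^+)\zeta(\Sigma^-)$. Together with $K_{\Sigma'}\le K_{\Sigma^+}K_{\Sigma^-}$ and \eqref{eq:slab}, this gives
\[
\int K_{\Sigma'}\psi\ll2^{O(Cr/\lambda^{12})}\zeta(\Sigma')\Bigl(\int\psi+2^{-r}\Bigr),
\]
which is the second claim.

Take $\psi=1-K_{\{s\}}$ and $r=d\lambda$. Then $\int\psi\ll1/T$, and the exponential factor is at most $2$ for large $X$. So \eqref{eq:lll} holds if $C$ was chosen large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:cancel}}\label{sec:cancel}

\subsection{Notation and the main proposition}
Fix the level $\ell$. We identify an index with its position, and use the coordinates
\[
(s_1-s_2,\ s_1-s_3,\ s_4,\dots,s_d)
\]
on $\Pi$. Put $L_0=\lambda^{12}\lceil2^{\ell/(d-2)}\rceil$. A \emph{scale} is a number $L=2^iL_0\le\mu$ with $i\ge0$. The number of scales is $J'=J-20\log\lambda+O(1)\asymp J$. We use the following pieces of $\Pi$.
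\begin{itemize}
\item A \emph{box} of scale $L$ is a translate of $[0,L)^{d-1}$ by a vector of $L_0\Z^{d-1}$. A \emph{tile} is a box of scale $L_0$.
\item For $j\in\{2,3\}$, a \emph{$j$-slab} of a box is a slice on which $s_1-s_j$ is a fixed integer.
\item A \emph{plate} is a $2$-slab of a tile. We cut each plate into $\lambda^8$ equal consecutive \emph{windows}, according to the value of $s_1-s_3$.
\end{itemize}
For a slab or window $Z$, let $|Z|$ be its $(d-2)$-dimensional volume in these coordinates. Then $|Z|\ge2^\ell\lambda^4$, and $Z$ contains at most $|Z|$ indices.

Let $\KK$ be the set of $C$-deep indices of level $\ell$, with $C$ a large constant, from which we remove the first $A\lambda$ values of $s_1-s_3$ in each window. This omits $O(n^{d-1}/\lambda^2)$ indices. From now on, sums over $k$ are restricted to $\KK$.

For a function $f$ on $j$-slabs, put
\[
\Av_jf=\frac1{J'}\sum_L\Bigl(\frac{L_0}L\Bigr)^{d-1}\sum_Q\sum_{Z}|Z|f(Z).
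\]
Here $Q$ runs over the boxes of scale $L$ that meet $\KK$, and $Z$ runs over the $j$-slabs of $Q$. Each point lies in $(L/L_0)^{d-1}$ boxes of scale $L$. Hence $\Av_j1\ll n^{d-1}$, and
\begin{equation}\label{eq:avg}
f(Z)=\frac1{|Z|}\sum_{k\in Z}t_k\quad\Longrightarrow\quad\Av_jf=\sum_kt_k .
\end{equation}

A \emph{$j$-wavelet} is a smooth function $\phi$ with $C^2$ norm at most $n$, supported in a compact subset of $\{v_1\ne0\}$ that does not depend on $X$, such that $\int_\R\phi\,dv_j=0$. Fix a smooth $1$-periodic function $\chi_0$, with values in $[0,1]$, that vanishes on $[-1/10,1/10]$ and equals $1$ on $[1/5,4/5]$. Put $\chi_1=1-\chi_0$. Let $\mathcal F_j(\phi)$ be the family of functions
\[
v\mapsto v_1\,(\partial_j\phi)(v+y_1v_1e_j)\,\chi_\iota(y_2+y_3v_j/v_1),\qquad\iota\in\{0,1\},
\]
where the real numbers $y_1,y_2,y_3$ are bounded by a large constant that depends only on the support of $\phi$.

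Coefficients $c_k(z,x)\in[-1,1]$ are \emph{predictable} for $j$ and $\phi$ if each $c_k$ is a $1$-Lipschitz function, in the supremum norm, of the values $F^\phi_{k'}(z,x)$. Here $k'$ runs over the elements of $\KK$ in the tile of $k$ with
\[
k'_1-k'_j\le k_1-k_j-A\lambda .
\]

\begin{prop}\label{prop:tree}
Let $j\in\{2,3\}$, let $\phi$ be a $j$-wavelet, and let the $c_k$ be predictable. For a $j$-slab $Z$ put
\[
S(Z)=\frac1{|Z|}\sup_{\phi'\in\mathcal F_j(\phi)}\Bigl|\sum_{k\in Z}c_kF_k^{\phi'}\Bigr| .
\]
Then with $\PP_K$-probability $1-O(n^{-2})$ we have, for all $x$,
\[
\sum_kc_kF_k^\phi\le O\bigl(n^{d-1}/J+\Av_j(S^2)\bigr).
\]
\end{prop}

We apply this twice. The first application shows that sums over plates are small on average, and the second uses that to bound $S$. The coefficients for the first application come from the next lemma, a regret bound for online gradient descent in the manner of \cite{Zin}. It is proved in the Appendix. Put $\Phi(u)=u^2/2$ for $|u|\le1$, and $\Phi(u)=|u|-1/2$ otherwise.

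\begin{lem}\label{lem:regret}
Let $x_1,\dots,x_q$ be real. Put $m_1=0$, $m_{i+1}=m_i+q^{-1/2}(x_i-m_i)$ and $c_i=\Phi'(m_i)$. Then, with $\E_i$ denoting the average over $1\le i\le q$,
\[
\Phi(\E_ix_i)\le\E_i(c_ix_i-c_i^2/2)+O\bigl(q^{-1/4}(1+\E_ix_i^2)\bigr).
\]
\end{lem}

\subsection{Deduction of Theorem~\ref{thm:cancel}}
For a slab or window $Z$, put
\[
F_Z^\phi=\frac1{|Z|}\sum_{k\in Z}F_k^\phi,\qquad V_Z=\frac1{|Z|}\sum_{k\in Z}V_k .
\]
The regions of $\R^d$ that define $V_k$ and $V_{k'}$ overlap in volume $O(2^{-\ell-\|k-k'\|_1/2})$. So $V_Z$ has Haar mean $O(1)$ and Haar variance $O(2^\ell/|Z|)=O(\lambda^{-4})$. The same holds with $C_0$ doubled.

Let $C_1$ exceed both means, and let $e_Z$ be the point of $[0,n^{2d}]$ nearest to $V_Z-C_1$. Some difference $s_1-s_j$ is constant on $Z$. So Theorem~\ref{thm:transfer}(a), with $\psi=n^{-4d}e_Z^2$ and $r=5d\lambda$, gives
\[
\E_Ke_Z^2\ll\lambda^{-4}.
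\]
We may assume \eqref{eq:low}, and then $V_Z\le C_1+e_Z$. Put
\[
Y_0=\frac{n^{d-1}}J+\Av_2(e^2)+\Av_3(e^2)+\sum_{\text{windows }Z}|Z|(e_Z+e_Z^2).
\]
Since $J\le\lambda$, we have $\E_KY_0\ll n^{d-1}/J$. We show that $Y$ can be taken to be a constant multiple of $Y_0$.

\emph{Test functions.} Each member of $\mathcal F_2(\pm\phi_0)$ has the form $\vartheta(v_1,v_2)\prod_{i\ge3}\eta(v_i)$. Here $\vartheta$ has bounded derivatives of each order and is supported in a fixed compact subset of $\{v_1\ne0\}$. Expand $\vartheta$ in a Fourier series of large period $C'$, and multiply by a fixed smooth cutoff $\vartheta_0$ that equals $1$ on this set and is supported in $\{v_1\ne0\}$. This writes each member as a combination, with coefficients $O((1+\|\xi\|)^{-6})$, of the functions
\[
\phi_\xi^*(v)=\vartheta_0(v_1,v_2)\,e\bigl((\xi_1v_1+\xi_2v_2)/C'\bigr)\prod_{i\ge3}\eta(v_i),\qquad\xi\in\Z^2 .
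\]
For $\|\xi\|\le\lambda$, the functions $\phi_\xi^*$ and $\sqrt{-1}\,\phi_\xi^*$ are $3$-wavelets; call them \emph{basic}. If $C_0$ is large, then $|F_k^{\phi'}|\ll V_k$ uniformly for $\phi'=\phi^*_\xi$, for $\phi'=\sqrt{-1}\,\phi^*_\xi$, and for $\phi'\in\mathcal F_3(\phi)$ with $\phi$ basic.

\emph{Sums over plates.} We claim that for each basic $\phi$, with probability $1-O(n^{-2})$ and for all $x$,
\begin{equation}\label{eq:plates}
\sum_{\text{plates }Z}|Z|\Phi(F_Z^\phi)\ll Y_0 .
\end{equation}
In each plate that meets $\KK$, apply Lemma~\ref{lem:regret} to the values $F_Z^\phi$ of its $\lambda^8$ windows, taken in increasing order of $s_1-s_3$. This assigns a coefficient $c_Z$ to each window, and we put $c_k=c_Z$ for $k\in Z$. These coefficients are predictable for $j=3$, by the definition of $\KK$.

Apply Proposition~\ref{prop:tree} to $\tau c_k$, where $\tau>0$ is a small constant. For a $3$-slab $Z$, Cauchy--Schwarz gives
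\[
S(Z)^2\ll\tau^2V_Z\cdot\frac1{|Z|}\sum_{k\in Z}c_k^2V_k\ll\tau^2\Bigl(\frac1{|Z|}\sum_{k\in Z}c_k^2V_k+e_Z^2\Bigr).
\]
For the last step, distinguish the cases $V_Z\le2C_1$ and $V_Z>2C_1$. By \eqref{eq:avg},
\begin{align*}
\sum_{\text{windows}}|Z|c_ZF_Z^\phi&\le O(\tau)\sum_{\text{windows}}|Z|c_Z^2V_Z+O(Y_0/\tau)\\
&\le O(\tau)\sum_{\text{windows}}|Z|c_Z^2+O(Y_0/\tau).
\end{align*}
Choose $\tau$ so that the last coefficient $O(\tau)$ is at most $1/2$. Then Lemma~\ref{lem:regret} gives \eqref{eq:plates}, because its error terms total $O(\lambda^{-2}\sum|Z|(1+e_Z^2))=O(Y_0)$.

\emph{Conclusion.} Apply Proposition~\ref{prop:tree} with $j=2$, $\phi=\pm\phi_0$ and $c_k=1$. Give each basic function the weight $\beta_\phi=(1+\|\xi\|)^{-6}$. For a $2$-slab $Z$, the Fourier expansion gives
\[
S(Z)^2\ll\sum_{\phi\text{ basic}}\beta_\phi(F_Z^\phi)^2+\lambda^{-8}V_Z^2 .
\]
Since $|F_Z^\phi|\ll C_1+e_Z$, we have $(F_Z^\phi)^2\ll\Phi(F_Z^\phi)+e_Z^2$. The slab $Z$ is a union of plates, and by convexity $\Phi(F_Z^\phi)$ is at most the average of the same quantity over these plates. So \eqref{eq:plates}, applied to the $O(\lambda^2)$ basic functions, yields $\Av_2(S^2)\ll Y_0$. Hence $|\sum_kF_k^{\phi_0}|\ll Y_0$ for all $x$, with probability $1-O(1/n)$. \qed

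\subsection{Proof of Proposition~\ref{prop:tree}}
Put $\gamma(s)=s_1-s_j$ and $u_y=I+yE_{j1}$. Let $G$ act on pairs by $h(z,x)=(hz,h^{-\mathsf T}x)$. This action preserves the phases $e(v\cdot x)$. Say that $z$ is \emph{tame} on $R\subset\Pi$ if $\hgt(a_{-s}z)\le n^{d+1}$ for all $s\in R$.

For a box $Q$ of scale $L$, put
\[
G_Q(z,x)=L^{2-d}\sum_{k\in Q}c_kF_k^\phi-C_2\sum_ZS(Z)^2 ,
\]
where $Z$ runs over the $j$-slabs of $Q$ and $C_2$ is a large constant. If $z$ is tame on $Q$, all the sums involved have $n^{O(1)}$ terms of size $n^{O(1)}$. So for $\epsilon\le1$,
\begin{equation}\label{eq:Glip}
G_Q(h(z,x+x'))-G_Q(z,x)\ll\epsilon n^{O(1)}
\end{equation}
whenever $|h|_Q\le\epsilon$ and $\|a_sx'\|\le\epsilon$ for all $s\in Q$. The exponent $O(1)$ does not depend on $A$. We prove the following martingale inequality in the Appendix.

\begin{lem}\label{lem:mart}
If $\rho2^{\gamma(s)}\ge n$ on $Q$, then for every pair $(z,x)$,
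\[
\int_0^11\{u_{r\rho}z\text{ is tame on }Q\}\exp G_Q(u_{r\rho}(z,x))\,dr\ll1 .
\]
\end{lem}

\emph{A tree of boxes.} Let $l$ be the element of $\{2,3\}$ other than $j$. Let $\mathbf v\in\Pi$ have $\mathbf v_i=1$ for all $i\ne l$. For $p\in\Pi$, the \emph{block} of size $M$ at $p$ is
\[
B=\{s\in\Pi\colon0\le s_i-p_i\le M\text{ for all }i\ne l\}.
\]
Its \emph{children} $B_1$ and $B_2$ are the blocks of size $M/2$ at $p$ and at $p'=p+M\mathbf v/2$. On both children we have $\gamma(s-p)\le M/2$.

The part of $B$ where $\gamma(s-p)\ge3M/4$ has non-empty interior. So there are an even integer $M_0$ and a vector $\mathbf u\in\Z^{d-1}$ such that, when $M=M_0L$, this part contains
\[
Q(B)=p+L(\mathbf u+[0,1)^{d-1}).
\]
We consider only blocks with $p\in L_0\Z^{d-1}$ and $M=M_0L$ for a scale $L$. Define $G_B=G_{Q(B)}+G_{B_1}+G_{B_2}$, where the last two terms are taken to be zero if $L=L_0$. Put
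\[
I_B(z)=\int_{\R^d/z^*}e^{G_B(z,x)}\,dx,\qquad I'_B(z)=\int_{\R^d/z^*}e^{G_{B_1}(z,x)+G_{B_2}(z,x)}\,dx .
\]
If $B$ misses $\KK$, then $G_B=0$. Otherwise $B$ consists of $2$-deep points of a single alcove. We prove three estimates for such blocks.

\emph{Step 1: if $z$ is tame on $B$, then $I'_B\le n^{O(1)}I_{B_1}I_{B_2}$.} Let
\[
U=\{x\colon|x_i|\le n^{-A}2^{-p'_i}\text{ for all }i\}.
\]
Write $U=U_1\times U_2$, where $U_2$ is the factor in the $l$th coordinate. On $B_1$ we have $s_i\le p'_i$ for $i\ne l$, and on $B_2$ we have $s_l\le p'_l$. By \eqref{eq:Glip}, translation by $U_1$ changes $G_{B_1}$ by $O(1)$, and translation by $U_2$ changes $G_{B_2}$ by $O(1)$. Averaging the integrand of $I'_B$ over $U$ therefore gives
\[
I'_B\ll\int_{\R^d/z^*}\E_{x'\in U}e^{G_{B_1}(z,x+x')}\cdot\E_{x'\in U}e^{G_{B_2}(z,x+x')}\,dx .
\]
Since $z$ is tame at $p'$, the non-zero vectors of $a_{p'}z^*$ have length $\gg n^{-d-1}$. So $U$ injects into $\R^d/z^*$, and the first average is at most $I_{B_1}/\vol U=n^{O(1)}I_{B_1}$. The second average integrates to $I_{B_2}$.

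\emph{Step 2: if $z$ is tame on $B$, then $\sup_xe^{G_B(z,x)}\le2^{O(M)}I_B$.} Indeed, by \eqref{eq:Glip}, translation by $2^{-dM}U$ changes $G_B$ by $O(1)$.

\emph{Step 3: the set}
\[
\mathcal E_B=\{z\colon\hgt(a_{-s}z)\le n^d\text{ on }B,\ \ I_B(z)\ge2^{M/\lambda}I'_B(z)\}
\]
\emph{has $\PP_K$-probability $O(n^{-2d})$.} Put $\rho=2^{-\gamma(p)-5M/8}$. For $r\in[0,1]$ we have $|u_{r\rho}|_{B_1\cup B_2}\ll2^{-M/8}$, while $\rho2^\gamma\ge2^{M/8}$ on $Q(B)$. Let $f=I_B/I'_B$ on the lattices whose height on $B$ is at most $2n^d$, and let $f=0$ elsewhere.

Suppose that $f(u_{r\rho}z)\ne0$ for some $r\in[0,1]$. Then $z$ is tame on the children. By \eqref{eq:Glip}, the function $G_{B_1}+G_{B_2}$ changes by $O(1)$ along the path $u_{r\rho}(z,x)$, for every $x$. So Lemma~\ref{lem:mart}, applied for each $x$, gives $\int_0^1f(u_{r\rho}z)\,dr\ll1$. By invariance of Haar measure, $\int f\ll1$.

Let $\psi$ be the indicator of $\mathcal E_B$. By \eqref{eq:Glip}, $\psi^B\ll2^{-M/\lambda}f$. Theorem~\ref{thm:transfer}(a) with $r=2M$ now gives
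\[
\PP_K(\mathcal E_B)\ll2^{O(M/\lambda^{12})-M/\lambda}+\delta^{1/3}.
\]
This is $O(n^{-2d})$, since $M\ge\lambda^{12}$.

\emph{Summation.} There are $O(n^d)$ blocks that meet $\KK$. So with probability $1-O(n^{-2})$, the bound \eqref{eq:low} holds and no $\mathcal E_B$ occurs. Steps 1 and 3 then give
\[
\log I_B\le\log I_{B_1}+\log I_{B_2}+O(M/\lambda).
\]
Let $L_*$ be the largest scale. For a block $B$ of size $M_0L_*$, iteration gives $\log I_B\le O(J'L_*/\lambda)=O(L_*)$. By Step 2, $G_B(z,x)\le O(L_*)$ for all $x$.

Sum this over the $O((n/L_0)^{d-1})$ blocks of that size which meet $\KK$. The descendants of scale $L$ of the block at $p$ sit at $p+iM_0L\mathbf v$ for $0\le i<L_*/L$. So each box of scale $L$ that meets $\KK$ occurs exactly $L_*/L$ times, and
\[
\sum_L\frac1L\sum_{Q\text{ of scale }L}G_Q(z,x)\le O\bigl((n/L_0)^{d-1}\bigr).
\]
After multiplication by $L_0^{d-1}/J'$, the left side becomes $\sum_kc_kF_k^\phi-C_2\Av_j(S^2)$. This proves the proposition. \qed

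\appendix
\section{Elementary lemmas}

\subsection{Proof of Lemma~\ref{lem:count}}
(a) Fix $\Lambda$ of index $N$. The pairs in $\Omega_t$ with $g\LL=\Lambda$ are exactly those with $y=(N/X)^{1/d}h\in\mathfrak B$ and $\LL=h^{-1}a_{-t}z$ for some $h\in G$. Unfolding the integral over $\X$ shows that they have mass $W(N)$.

The Voronoi cell of $\LL^*$ has diameter $O(\hgt(\LL)^{1/d})$. The $i$th row of $g$ ranges over a cube of side $\delta X^{1/d}2^{t_i}$. So the mass above $\LL$ is
\[
1+O\bigl(\hgt(\LL)^{1/d}\delta^{-1}X^{-1/d}2^{-\min t_i}\bigr),
\]
provided that the error term is small. Take $t=0$, and use this when $\hgt(\LL)\le X^{1/2}$. If any pair lies above $\LL$, then $\LL^*$ has $d$ independent vectors of length $O(X^{1/d})$. It therefore has only $O(X)$ vectors of such length. So the remaining $\LL$ contribute $O(\delta^{-d^2}X^{-1/2})$, and the total mass is $1+O(X^{-1/(4d)})$.

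If $\min t_i\ge-n/d+b/3$, the same estimate shows that the $\LL$ of height at most $2^{b/10}$ contribute $1+O(2^{-b/10})$. Subtracting this from the total proves the last claim.

(b) Clearly $W(N)\ll1/(\delta X^d)$. Let $\sigma_e(N)$ be the number of sublattices of index $N$ in $\Z^e$, and put $h(N)=\sum_{q\mid N}1/q$. The Hermite normal form gives $\sigma_e(N)\ll N^{e-1}h(N)$. As $h(N)\ll n$, the first claim follows.

The averages of $h$ and $h^2$ over an interval in $[1,2X]$ of length at least $X^{1/3}$ are bounded. There are $N^{d-1}$ lattices of Korobov type with index $N$. By Cauchy--Schwarz,
\begin{align*}
1\ll\Bigl(\sum_NW(N)\sigma_d(N)\Bigr)^2&\ll\sum_NW(N)N^{d-1}\cdot\sum_NW(N)N^{d-1}h(N)^2\\
&\ll\sum_NW(N)N^{d-1}.
\end{align*}

(c) There are $r^{d-1}\sigma_{d-1}(N/r)$ lattices of index $N$ modulo which a given primitive vector of $\Z^d$ has order $r$. Summing over $N$, we see that this order has probability $O(1/X)$ when $r\ll X^{1/2}$.

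The vectors counted by $V_k$ correspond to $m\in\Lambda$ with $|m_i|\ll2^{k_i}$. Consider first the integer vectors in this box with at least two non-zero coordinates. The number of them divisible by $r$ is $O(2^{n-\ell}/r^2)$, and it is zero unless $r\ll X^{1/2}$. So these vectors contribute $O(1)$ to $\E V_k$.

If $e_j$ has order $N/q$, then the $j$th axis contributes $O(q2^{k_j+\ell-n})$ to $V_k$. By the count above, a given $q\le X^{1/2}$ has probability $O(q^{-2}\log2q)$. All larger $q$ together have probability $O(X^{-1/3})$, by the divisor bound. Hence $\E\min(q,n^{2d})\ll\lambda^2$. \qed

\subsection{Proof of Lemma~\ref{lem:regret}}
Put $\epsilon=q^{-1/2}$. The $m_i$ are obtained from the $x_i$ by convolution with $\epsilon(1-\epsilon)^j$. So $\sum m_i^2\le\sum x_i^2$ and $m_{q+1}^2\le\epsilon\sum x_i^2$. Since $\Phi'$ is $1$-Lipschitz,
\[
\Phi(m_{i+1})-\Phi(m_i)\le\epsilon c_i(x_i-m_i)+\epsilon^2(x_i-m_i)^2/2 .
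\]
The left sides have a non-negative sum, and $c_im_i=\Phi(m_i)+c_i^2/2$. Hence
\[
\E_i\Phi(m_i)\le\E_i(c_ix_i-c_i^2/2)+2\epsilon\E_ix_i^2 .
\]
Also $|\E_ix_i-\E_im_i|=|m_{q+1}|/(\epsilon q)\le q^{-1/4}(\E_ix_i^2)^{1/2}$. The lemma follows because $\Phi$ is convex and $1$-Lipschitz. \qed

\subsection{Proof of Lemma~\ref{lem:mart}}
For $k\in Q$ and $v\in z$ with $v_1\ne0$, consider the function
\[
r\mapsto\phi((u_{r\rho}v)^k)=\phi\bigl(v^k+r\rho2^{\gamma(k)}v_1^ke_j\bigr).
\]
It has integral zero. It is supported within $C/(\rho2^{\gamma(k)})$ of $r_v=-v_j/(\rho v_1)$, where $C$ depends only on the support of $\phi$. Let $i(\gamma)$ be the largest integer with $2^{-i(\gamma)}\ge100C/(\rho2^\gamma)$. Then $i(\gamma)\ge0$, and $i(\gamma)-\gamma$ is constant.

For $\iota\in\{0,1\}$, put $f^\iota=\sum_\gamma f^\iota_\gamma$, where
\begin{multline*}
f_\gamma^\iota(r)=L^{2-d}2^\ell\operatorname{Re}\sum_{\substack{k\in Q\\\gamma(k)=\gamma}}\sum_vc_k(u_{r_v\rho}(z,x))\,\chi_\iota(2^{i(\gamma)}r_v)\\
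\times\phi((u_{r\rho}v)^k)\,e(v\cdot x).
\end{multline*}
Let $\mathcal D^0$ be the dyadic grid, and let $\mathcal D^1$ be its translate by $1/3$. Their endpoints of generation $i\ge0$ are at least $2^{-i}/3$ apart. So each non-zero term of $f_\gamma^\iota$ is supported in a single interval of $\mathcal D^\iota$ of generation $i(\gamma)$. In particular, $f^\iota_\gamma$ has mean zero on every such interval.

Call $r$ tame if $u_{r\rho}z$ is tame on $Q$. Suppose that $r$ is tame and $|r_v-r|\ll2^{-i(\gamma(k))}$. By predictability and the estimate behind \eqref{eq:Glip}, the values of $c_k$ at $r_v$ and at $r$ differ by $n^{O(1)-A}$. So $f^0(r)+f^1(r)$ equals the linear part of $G_Q(u_{r\rho}(z,x))$, up to $O(1)$.

Now differentiate $f^\iota_\gamma$ at a point $r'$ with $|r'-r|\le2^{-i(\gamma)}$, and express the result in terms of the lattice $u_{r\rho}z$. The test function that appears belongs to $\mathcal F_j(\phi)$. Hence
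\[
2^{-i(\gamma)}|(f_\gamma^\iota)'(r')|\ll S(Z_\gamma)+1/n ,
\]
where $Z_\gamma$ is the corresponding slab and $S$ is evaluated at $u_{r\rho}(z,x)$. So, for the grid $\mathcal D^\iota$, the martingale difference of $f^\iota_\gamma$ of generation $i$ at $r$ is $O(2^{i(\gamma)-i}(S(Z_\gamma)+1/n))$ for $i\ge i(\gamma)$, and is zero for $i<i(\gamma)$. By Young's inequality, the dyadic square function $s_\iota$ of $f^\iota$ satisfies
\[
s_\iota(r)^2\ll1+\sum_\gamma S(Z_\gamma)^2\qquad\text{for tame }r.
\]

If $f$ has mean zero on a unit interval and has dyadic square function $s$, then $\int\exp(f-s^2/2)\le1$ over that interval. This is the inequality of Chang, Wilson and Wolff \cite[\S3]{CWW}; it follows from $\cosh u\le e^{u^2/2}$. Apply it to $2f^0$ and $2f^1$, and use Cauchy--Schwarz:
\[
\int_0^1\exp(f^0+f^1-s_0^2-s_1^2)\,dr\le2 .
\]
The lemma follows if $C_2$ is large enough. \qed

\end{document}
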